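\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\n}{\mathfrak n}
\newcommand{\Nm}{\mathrm N}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}

\title{Constructing the abelian surface attached to a Bianchi newform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rational Bianchi newform of weight 2 is expected to come from an elliptic curve or from an abelian surface with quaternionic multiplication, but no Eichler--Shimura construction is available to produce it. We show that whenever this variety exists, it can be computed from the Hecke eigenvalues, together with a proof of its modularity, in deterministic time polynomial in the level and the Faltings height. We prove the same for newforms with a given real quadratic Hecke field, where the variety is a surface with real multiplication or a fourfold with multiplication by a given quaternion algebra. The running times do not depend on any unproved hypothesis.
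\end{abstract}

\section{Introduction}

Fix an imaginary quadratic field $K$, and consider a Bianchi newform $f$ over $K$ of weight 2 and level $\Gamma_0(\n)$. Write $a_v$ for its Hecke eigenvalues, $E$ for the field they generate and $N$ for the norm of $\n$. We call an abelian variety $A/K$ \emph{associated} to $f$ if its Frobenius polynomial at almost every prime $v$ is
\[
Q_v(x)=\Nm_{E/\Q}(x^2-a_vx+\Nm v)^{m},\qquad m=\dim A/[E:\Q].
\]
By a \emph{QM surface} we mean an abelian surface for which $\End_K(A)\otimes\Q$ is an indefinite quaternion division algebra over $\Q$. Let $h(A)$ be the maximum of 2 and the stable Faltings height of $A$. This is a logarithmic height: it measures the number of digits in the invariants of $A$.

Schembri \cite{Sch} found QM surfaces associated to four newforms which are not twists of base changes. He did so by searching through rational points of Shimura curves, and such a search takes time exponential in $h(A)$. How to pass from the newform to the variety is an old problem in the subject, see \cite[\S9]{Sen}. We show that it can be done in polynomial time. In the following theorems an algorithm is given $\n$ and may ask for eigenvalues $a_v$, in order of increasing norm.

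\begin{thm}\label{main1}
For each $K$ there are a constant $C$ and a deterministic algorithm with the following properties for every newform $f$ with $E=\Q$.
\begin{enumerate}
\item In time $(2N)^C$ it decides whether $f$ has an associated elliptic curve, and returns one if so.
\item If $f$ has an associated QM surface $A$, of any discriminant, then in time $(Nh(A))^C$ it returns equations over $K$ for a surface which is $K$-isogenous to $A$.
\end{enumerate}
\end{thm}

\begin{thm}\label{main2}
Fix $K$ and a real quadratic field $E$. Let $\D$ be either $E$, in which case put $g=2$, or a totally indefinite quaternion division algebra over $E$, in which case put $g=4$. There are a constant $C$ and a deterministic algorithm with the following property. If $f$ has Hecke field $E$ and an associated abelian variety $A$ of dimension $g$ with $\D\hookrightarrow\End_K(A)\otimes\Q$, then in time $(Nh(A))^C$ the algorithm returns equations over $K$ for a variety which is $K$-isogenous to $A$.
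\end{thm}

Both theorems are proved in \S\ref{modularity}. Neither algorithm is told $h(A)$, and any variety that they return has been proved to be associated to $f$. The main step is faster than the theorems suggest: a short list containing the moduli point is found in time polynomial in $h(A)$ and $\log N$ (Theorem \ref{list}).

The varieties in question are those predicted by the following conjecture \cite{Tay95}.

\begin{conj}\label{ES}
Every newform $f$ as above has an associated abelian variety which either has dimension $[E:\Q]$ and multiplication by $E$, or has dimension $2[E:\Q]$ and multiplication by a totally indefinite quaternion division algebra over $E$.
\end{conj}

We do not prove this conjecture. For $[E:\Q]\le2$ our results say that each true instance of it can be proved, by exhibiting the variety, in polynomial time. For the converse direction in the case of elliptic curves see \cite{CN,OAI}. Theorem \ref{main1} also bears on a question raised in \cite[\S3]{Sch}.

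\begin{ques}\label{Q}
Can one tell from finitely many Hecke eigenvalues whether a rational Bianchi newform corresponds to an elliptic curve or to a QM surface?
\end{ques}

Florit \cite{Flo} has characterised the QM case in terms of residual images, for surfaces which have no potential CM and are not twists of base changes, assuming a conjecture on non-split Cartan modular curves. The first part of Theorem \ref{main1} decides Question \ref{Q} from the primes of norm at most $(2N)^C$, and the second part supplies the surface.

Earlier methods are of three kinds. One can search, as in \cite{Sch} and on a large scale in \cite{BS}, or sieve with the Chinese remainder theorem as in \cite{AG}; this is exponential in the height. For elliptic curves one can solve Diophantine equations determined by the bad primes \cite{CL}. Finally there are conjectural formulas for periods. Those used in \cite{DK} need a totally real base field. Those of \cite{GMS} need a prime of multiplicative reduction, which a QM surface never has.

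Our starting point is that $a_v$ confines the moduli point modulo $v$ to one isogeny class. Recovering a single number from short lists of its possible residues is the problem of list decoding for Chinese remainder codes, and lattice reduction solves it \cite{BN,GSS,CH}. The underlying counting principle is the larger sieve \cite{Gal}, and auxiliary polynomials in several variables were used for it in \cite{Wal}. These known ideas suffice to find the $j$-invariant of an elliptic curve.

For surfaces we first find a curve through the unknown moduli point and then decode along that curve. This requires a power saving for the intersection of an isogeny class with an \emph{arbitrary} curve in the moduli space. For QM surfaces the curve comes from Humbert surfaces. In Theorem \ref{main2} the point is in general on no special curve, so the curve too must be decoded from the eigenvalues. The lattice involved is slightly too large for the LLL algorithm, and we close the gap with block reduction and a class number estimate.

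The paper is organised as follows. In \S\ref{moduli} we fix the moduli spaces. In \S\ref{curves} we bound isogeny classes on curves and in \S\ref{decode} we recover a point on a known curve. The curve is constructed in \S\ref{humbert} for QM surfaces and in \S\ref{hilbert} for quadratic Hecke fields. In \S\ref{modularity} we find the model over $K$ and prove that it is modular. The last section discusses the scope of the method.

\section{Rational points on moduli spaces}\label{moduli}

We work in one of three settings. Each consists of an order $\OO$, a dimension $g$ and a bound $\delta_0$ for the degree of a polarisation.
\begin{enumerate}
\item[(a)] Elliptic curves: $\OO=\Z$, $g=1$, $\delta_0=1$.
\item[(b)] QM surfaces: $\OO=\Z$, $g=2$, $\delta_0=1$. The quaternion algebra is not part of the data.
\item[(c)] $\OO$ is a maximal order of the algebra $\D$ of Theorem \ref{main2}, $g$ is as there, and $\delta_0$ is given by Lemma \ref{pol}.
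\end{enumerate}
Fix a positive involution $*$ of $\OO\otimes\Q$. A \emph{triple} $(A,\iota,\lambda)$ consists of an abelian variety of dimension $g$, an action $\iota$ of $\OO$, and a polarisation of degree at most $\delta_0$ whose Rosati involution induces $*$. From now on all constants may depend on $K$ and on the setting, and on nothing else.

\begin{lem}\label{pol}
In setting (c), let $A$ have dimension $g$ and an action $\iota$ of $\OO$, and consider polarisations inducing $*$.
\begin{enumerate}
\item A Rosati-symmetric element of $\End(A)\otimes\Q$ which commutes with $\OO$ lies in $E$.
\item If $(A,\iota)$ is defined over $K$, it has such a polarisation over $K$ of degree at most a constant $\delta_0$.
\item Over any field $(A,\iota)$ underlies $O(1)$ isomorphism classes of triples.
\end{enumerate}
\end{lem}

\begin{proof}
The Tate module $V_\ell A$ is free over $\D\otimes\Q_\ell$, of rank 2 if $\D=E$ and of rank 1 otherwise. The alternating forms on it with $\psi(bx,y)=\psi(x,b^*y)$ form a free $E\otimes\Q_\ell$-module of rank 1. In the quaternionic case this is because the $*$-skew elements of $\D$ form a line over $E$. This proves (1), and shows that two polarisations inducing $*$ differ by a totally positive $t\in E$.

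If both have degree at most $\delta_0$, then $t$ has bounded denominator and bounded norm. A unit $u\in\OO_E^\times$ changes $t$ by $u^2$, so (3) follows.

For (2), some $K$-polarisation $\lambda_0$ induces $*$ \cite[Lemma 9.2]{Kot}. So does $t\lambda_0$, whenever $t$ is totally positive and its Riemann form is integral on $H_1(A(\C),\Z)$. The least degree obtained in this way depends only on the isomorphism class of this $\OO$-lattice and on a sign at each real place of $E$. There are finitely many possibilities.
\end{proof}

Let $Y$ be the fine moduli space of triples with a basis of $A[3]$. It is quasi-projective over $\Z[1/n_0]$, where $n_0$ is a multiple of 6 which we enlarge finitely many times. It carries a universal abelian scheme $\A$, whose Hodge line bundle $\omega$ is ample \cite{FC}. The relative dimension $k$ of $Y$ is $1$, $3$ and $2$ in settings (a), (b) and (c) respectively.

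The group $G=\GL_{2g}(\F_3)$ acts on $Y$ and $\A$. Cover $Z=Y/G$ by finitely many affine open \emph{charts} $U$, with preimages $\widetilde U\subset Y$. For each chart fix affine coordinates on $U$ and $\widetilde U$, a finite morphism
\[
\varphi=(\varphi_1,\dots,\varphi_k):U\longrightarrow\mathbb A^k,
\]
and a $G$-equivariant closed immersion $\A|_{\widetilde U}\hookrightarrow\widetilde U\times\mathbb P^r$ with $G$ acting linearly on $\mathbb P^r$. The immersion is given by a $G$-stable finite set of sections of the cube of the line bundle $(1,\lambda)^*\mathcal P$, where $\mathcal P$ is the Poincar\'e bundle. Equations for these objects are independent of $f$ and are part of the algorithm.

Over a perfect field $\kappa$, take a point $y\in Y(\bar\kappa)$ and a continuous homomorphism $\rho:\mathrm{Gal}(\bar\kappa/\kappa)\to G$ with
\begin{equation}\label{descent}
\rho(\sigma)\sigma(y)=y\quad\text{for all }\sigma.
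\end{equation}
The maps $\rho(\sigma)\sigma$ are a descent datum on the fibre $\A_y$ and define a triple $A_{y,\rho}$ over $\kappa$. Every triple over $\kappa$ arises in this way, from the Galois action on its 3-torsion. Its \emph{moduli point} is the image of $y$ in $Z(\kappa)$.

\begin{lem}\label{height}
Let $A_0/K$ be an elliptic curve, a QM surface or a variety as in Theorem \ref{main2}, according to the setting. Then there is a triple $(A,\iota,\lambda)$ over $K$ with $A$ isogenous to $A_0$ over $K$ and $h(A)\ll h(A_0)$. The coordinates of its moduli point, in any chart containing it, have logarithmic height $O(h(A_0))$.
\end{lem}

\begin{proof}
After an isogeny a maximal order acts. A QM surface with a maximal order has a principal polarisation over $K$ \cite[\S43.6]{Voi}, and in setting (c) we use Lemma \ref{pol}. By \cite{MW95} there is an isogeny $A_0\to A$ of degree $h(A_0)^{O(1)}$, so $h(A)\ll h(A_0)$.

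Zarhin's construction $A\mapsto(A\times A^\vee)^4$ gives a quasi-finite map from $Y_\Q$ to the moduli space of principally polarised abelian varieties of dimension $8g$, and it multiplies the Faltings height by 8. On that space the Weil height is bounded linearly by the Faltings height \cite{Fal}. Under a quasi-finite map the height of a point is bounded linearly by that of its image, which gives the last claim.
\end{proof}

For each embedding $E\to\overline\Q_3$ there is a semisimple two-dimensional 3-adic representation attached to $f$. It is unramified at every $v\nmid3\n$, with Frobenius polynomial $x^2-a_vx+\Nm v$ \cite{Tay94,BH,Mok}. Let $S$ be the set of primes of $K$ dividing $n_0\n$. By Faltings' semisimplicity theorem and the criterion of N\'eron--Ogg--Shafarevich, an associated variety has good reduction and Frobenius polynomial $Q_v$ at every $v\notin S$.

Until the end of \S\ref{hilbert} we suppose that $f$ has an associated variety $A_0$ as in Lemma \ref{height} and that we are given an integer
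\[
H\ge\max\{h(A_0),\log N\}.
\]
We fix the triple $(A,\iota,\lambda)$ of that lemma and call its moduli point $x$ the \emph{target}. We shall try every chart, so we may suppose that $x\in U(K)$.

For a prime $p\nmid n_0$ and a polynomial $Q$, let $\Sigma_p(Q)\subset U(\F_p)$ be the set of moduli points in $U$ of triples over $\F_p$ with Frobenius polynomial $Q$. For $v\notin S$ of prime norm $p$ put $\Sigma_v=\Sigma_p(Q_v)$.

\begin{lem}\label{lists}
The set $\Sigma_v$ can be computed from $a_v$ in time $p^{O(1)}$. The target is $v$-integral and reduces into $\Sigma_v$, except for a set of primes $v$ with $\sum\log\Nm v\ll H$.
\end{lem}

\begin{proof}
Over $\F_p$ the homomorphism $\rho$ is given by one element of $G$, and a point $y$ satisfying (\ref{descent}) has bounded degree. Enumerate these pairs, and count the points of $A_{y,\rho}$ over $\F_p,\dots,\F_{p^g}$ by running through $\mathbb P^r$ over extensions of bounded degree. This gives their Frobenius polynomials.

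By Lemma \ref{height} the coordinates of $x$ are integral outside a set of primes of the stated size. At any other $v\notin S$ the reduction of $x$ is the moduli point of the reduced triple, because $Z$ is separated.
\end{proof}

\section{Isogeny classes on curves}\label{curves}

For $\delta\ge1$, a \emph{$\delta$-curve} is a family of non-zero primitive polynomials $F_{ij}\in\Z[X_i,X_j]$ of degree at most $\delta$, for $1\le i<j\le k$. A point $z$ of $U$ \emph{lies on} it if all $F_{ij}$ vanish at $\varphi(z)$. In every characteristic this locus has dimension at most one, since any two of the $\varphi_i$ are algebraically dependent on it. In setting (a) the family is empty and every point lies on it.

\begin{prop}\label{saving}
For every $p\nmid n_0$, every $Q$ and every $\delta$-curve, the number of points of $\Sigma_p(Q)$ lying on the curve is $O(\delta^6p^{73/74})$.
\end{prop}

We use Deligne's equidistribution theorem. The first lemma below shows that a curve of small degree has non-trivial monodromy. The second gives a test function which works for all monodromy groups at once.

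\begin{lem}\label{hodge}
Let $\mathcal B$ be an abelian scheme over a smooth projective connected curve over $\overline\F_p$, with $p\neq3$. If the monodromy on $T_3\mathcal B$ is trivial, then $\deg\Lie\mathcal B$ is divisible by $p-1$.
\end{lem}

\begin{proof}
All the 3-power torsion of the generic fibre is rational. By the Lang--N\'eron theorem there is therefore an isogeny from a constant abelian scheme $\mathcal B_0$ to $\mathcal B$. The geometric points of its generic kernel are torsion points of $\mathcal B_0$, hence constant. Dividing $\mathcal B_0$ by them, we may assume that the kernel is infinitesimal. The isogeny is then a composite of isogenies $u:\mathcal B_1\to\mathcal B_2$ of abelian schemes whose kernel $\mathcal N$ is killed by Frobenius.

For such a $u$ there is $u':\mathcal B_2\to\mathcal B_1^{(p)}$ such that $u'u$ and $u^{(p)}u'$ are the relative Frobenius maps, which have zero differential. If $\mathcal N$ has order $p^b$ and $\mathcal B$ has relative dimension $g$, then the differentials of $u,u',u^{(p)}$ have constant ranks $g-b$, $b$, $g-b$. So there is an exact sequence of vector bundles
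\[
0\to\Lie\mathcal N\to\Lie\mathcal B_1\to\Lie\mathcal B_2\to(\Lie\mathcal N)^{(p)}\to0 .
\]
Hence $\deg\Lie\mathcal B_2-\deg\Lie\mathcal B_1=(p-1)\deg\Lie\mathcal N$. Finally $\deg\Lie\mathcal B_0=0$.
\end{proof}

\begin{lem}\label{test}
Let $n\le8$, $u_0\in\mathrm U(n)$ and $m\ge1$. There is a class function $\Phi\ge0$ on $\mathrm U(n)$ with $\Phi(u_0)\ge1$ and the following properties, where the constants are absolute.
\begin{enumerate}
\item Its expansion $\Phi=\sum c_\Lambda\chi_\Lambda$ in irreducible characters is finite, and $\sum|c_\Lambda|\dim\Lambda\ll m^{36}$.
\item If $\mathsf M\neq1$ is a compact connected semisimple subgroup normalised by $u_0$, then $\int_{\mathsf M}\Phi(uu_0)\,du\ll1/m$ for the Haar probability measure.
\end{enumerate}
\end{lem}

\begin{proof}
Put
\[
\theta(z)=\sum_e\Bigl|\frac1m\sum_{j=0}^{m-1}(z/e)^j\Bigr|^2,
\]
where $e$ runs over the eigenvalues of $u_0$. On the unit circle $0\le\theta\le n$, the mean of $\theta$ is at most $n/m$, and $\theta(e)\ge1$. Let $\Phi(u)$ be the product of the values of $\theta$ at the eigenvalues of $u$. Only highest weights in $(-m,m)^n$ occur in $\Phi$. For these $\dim\Lambda\ll m^{n(n-1)/2}$ and $|c_\Lambda|\le n^n$, which gives (1).

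Let $\mathsf T$ be a maximal torus of the centraliser of $u_0$ in $\mathsf M$. It is non-trivial, because an automorphism of a non-zero semisimple Lie algebra has a non-zero fixed vector \cite{BM}. The map
\[
\mathsf M/\mathsf T\times\mathsf T\to\mathsf Mu_0,\qquad(u,t)\mapsto u\,tu_0\,u^{-1},
\]
is surjective \cite{dS}. Its Jacobian is the absolute determinant of $1-\mathrm{Ad}(tu_0)$ on $\Lie\mathsf M/\Lie\mathsf T$, which is at most $2^{\dim\mathsf M}$. Therefore
\[
\int_{\mathsf M}\Phi(uu_0)\,du\le2^{\dim\mathsf M}\int_{\mathsf T}\Phi(tu_0)\,dt.
\]
One eigenvalue of $tu_0$ is a constant times a non-trivial character of $\mathsf T$, and so is uniformly distributed on the circle. The last integral is thus at most $n^{n-1}\cdot n/m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{saving}]
By (\ref{descent}), each point of $\Sigma_p(Q)$ comes from an $\F_p$-point of one of $|G|$ twisted forms of $(\widetilde U,\A)$, at which the fibre has Frobenius polynomial $Q$. Fix one twisted form and let $W$ be the reduced preimage in it of the $\delta$-curve.

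Over $\overline\F_p$ it is cut out in $\widetilde U$ by at most three equations of degree $O(\delta)$. By B\'ezout's theorem the degrees of its irreducible components sum to $O(\delta^3)$, so it has $O(\delta^6)$ isolated or singular points. Every other $\F_p$-point lies on a unique geometric component, which is then defined over $\F_p$. Let such a component have degree $e$ and normalisation $X$. The curve $X$ is affine, of genus at most $e^2$, with at most $e$ points at infinity. It suffices to show that $O(e^2p^{73/74})$ points of $X(\F_p)$ have Frobenius polynomial $Q$.

Suppose first that the geometric monodromy of $T_3\A$ on $X$ is trivial. Then the abelian scheme and its extra structures extend to the smooth completion $\overline X$, giving a non-constant map $\overline X\to Y$ over $\overline\F_p$. A projective embedding of $Y$ by a power of $\omega$ is given locally on $\widetilde U$ by fixed polynomials, so $0<\deg\omega|_{\overline X}\ll e$. Lemma \ref{hodge} gives $p\ll e$. The Weil bound now gives $|X(\F_p)|\ll e^2\sqrt p$, which is enough.

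Otherwise fix $\overline\Q_3\simeq\C$, and let $\mathcal V$ be the relative $H^1$ of $\A$ over $X$, twisted to be pure of weight 0. It has rank $n=2g\le8$. Its geometric monodromy lies in $1+3M_n(\Z_3)$. In particular $\mathcal V$ is tame. Also the eigenvalues of each element of this group generate a torsion-free group, so the Zariski closure $\mathbf M$ of the geometric monodromy is connected. It is semisimple by \cite[1.3.9, 3.4.1]{Del}, and it is non-trivial.

Let $u_z$ denote Frobenius on $\mathcal V$ at $z\in X(\F_p)$, and let $u_0$ be its value at one point with polynomial $Q$. Then $u_0$ normalises $\mathbf M$ and is semisimple with eigenvalues of absolute value 1. By Cartan's fixed point theorem it normalises a maximal compact subgroup $\mathsf M$ of $\mathbf M(\C)$. After conjugation $\mathsf M$ and $u_0$ lie in $\mathrm U(n)$.

For an irreducible algebraic representation $\Lambda$ of $\GL_n$, the group $H^2_c(X_{\overline\F_p},\Lambda(\mathcal V))$ is the Tate twist $\Lambda^{\mathbf M}(-1)$. By the Grothendieck--Ogg--Shafarevich formula $H^1_c$ has dimension $O(e^2\dim\Lambda)$, and its weights are at most 1 by \cite[3.3.1]{Del}. The trace formula gives
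\[
\sum_{z\in X(\F_p)}\chi_\Lambda(u_z)=p\int_{\mathsf M}\chi_\Lambda(uu_0)\,du+O(e^2\sqrt p\,\dim\Lambda).
\]
With $\Phi$ as in Lemma \ref{test}, the number of points with polynomial $Q$ is therefore at most
\[
\sum_z\Phi(u_z)\ll p/m+e^2m^{36}\sqrt p.
\]
Take $m=\lceil p^{1/74}\rceil$.
\end{proof}

\section{Recovering a point from its reductions}\label{decode}

Write $d_K=[K:\Q]$. For $\xi\in K^j$ let $h(\xi)$ be the absolute logarithmic height of $(1:\xi_1:\dots:\xi_j)$. The \emph{weight} of a finite set of primes is $\sum\log\Nm v$.

For an integer $P$, choose one prime of degree one above each rational prime in $(P,2P]$ which has one, discard those in $S$, and call the resulting set $V(P)$. The set $S$ has weight $O(H)$. So by the prime ideal theorem $V(P)$ has weight at least $P/(2d_K)$ once $P/H$ is large.

We need the following form of block reduction. Given a lattice $\Lambda\subset\Z^n$ of rank $n$ and a divisor $\beta\ge2$ of $n$, one can find a non-zero vector of length at most
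\begin{equation}\label{block}
\beta^{O(n/\beta)}\,[\Z^n:\Lambda]^{1/n}
\end{equation}
in deterministic time $2^{O(\beta)}$ times a polynomial in the input size. This is slide reduction \cite{GN}, with the shortest vector algorithm of \cite{MV} used in each block.

\begin{lem}\label{aux}
There are constants $c,P_0>0$ and an algorithm as follows. Its input consists of
\begin{itemize}
\item $j\in\{1,2\}$, an integer $P\ge P_0$, and an integer $s$ with $\log P\le s\le P(\log P)^{3/4}$;
\item a subset $V\subset V(P)$ of weight $\Theta\ge P/(4d_K)$;
\item for each $v\in V$, a set $T_v\subset\F_v^{\,j}$ with at most $s$ elements.
\end{itemize}
In time $P^{O(1)}$ it returns a non-zero primitive $F\in\Z[X_1,\dots,X_j]$ of degree $O(s^{1/j})$. This polynomial vanishes at every $\xi\in K^j$ with $h(\xi)\le cPs^{-1/j}$ which is $v$-integral and reduces into $T_v$ for a set of $v\in V$ of weight at least $\Theta/2$.
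\end{lem}

\begin{proof}
Put $\beta=\lceil\log P\rceil$ and let $n$ be the least multiple of $\beta$ with $n\ge8d_Ks$. Then $n\ll s$, and the first $n$ monomials in order of degree have degree $O(s^{1/j})$. Let $\Lambda$ be the lattice of their integer combinations which vanish on $T_v$ modulo $v$ for every $v\in V$. Its index is at most $e^{s\Theta}$, and a basis is found by linear algebra over $\Z$. As $2^{O(\beta)}=P^{O(1)}$, (\ref{block}) gives in polynomial time a non-zero $F\in\Lambda$ with
\[
\log\|F\|_1\le\frac{\Theta}{8d_K}+O\Bigl(\frac{P\log\log P}{(\log P)^{1/4}}\Bigr)\le\frac{\Theta}{4d_K}.
\]
If $\xi$ is as in the statement and $F(\xi)\ne0$, the product formula gives
\[
\Theta/2\le d_K\bigl(\log\|F\|_1+h(\xi)\deg F\bigr)\le\Theta/4+O(cP).
\]
This is false for small $c$. Finally divide $F$ by its content.
\end{proof}

We use freely that polynomials in a fixed number of variables over number fields can be factored in deterministic polynomial time \cite{Len}. In particular the fibres of a fixed finite morphism can be computed in polynomial time.

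\begin{prop}\label{along}
Given a $\delta$-curve, one can compute a finite subset of $U(K)$, in time polynomial in $H$, $\delta$ and the bit size of the curve, which contains the target if the target lies on the curve.
\end{prop}

\begin{proof}
Take $P=(\delta H)^{C_1}$ with $C_1$ a large constant, and $s=\lceil P^{99/100}\rceil$. For $v\in V(P)$ compute the points of $\Sigma_v$ which lie on the curve. By Proposition \ref{saving} there are at most $s$ of them.

Fix $i\le k$ and let $T_v$ be the set of values of $\varphi_i$ at these points. If the target lies on the curve, then by Lemma \ref{lists} the number $\varphi_i(x)$ reduces into $T_v$ outside a set of weight $O(H)$. Its height is $O(H)$, which is less than $cP/s$. Lemma \ref{aux} with $j=1$ gives a polynomial vanishing at $\varphi_i(x)$. Find the roots in $K$ of these $k$ polynomials, form all $k$-tuples of roots, and list the $K$-points in the fibres of $\varphi$ above them.
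\end{proof}

\section{QM surfaces and Humbert surfaces}\label{humbert}

In this section we are in setting (b). By Igusa \cite{Igu} the ring of Siegel modular forms of even weight for $\Gamma=\mathrm{Sp}_4(\Z)$ with rational Fourier coefficients is the polynomial ring $R=\Q[\psi_4,\psi_6,\chi_{10},\chi_{12}]$. The variety $Z_\Q$ is the union of the affine open subsets $\chi_{10}\ne0$ and $\chi_{12}\ne0$ of $\mathrm{Proj}\,R$, and we take these as the charts.

\begin{prop}\label{curveb}
In time $H^{O(1)}$ one can compute a list of $\delta$-curves, with $\delta=H^{O(1)}$, such that the target lies on one of them.
\end{prop}

\begin{proof}
We first place $x$ on two Humbert surfaces. The Rosati-symmetric elements of $\End_K(A)$, taken modulo $\Z$, form a lattice of rank 2 with the positive definite form $\Delta(\alpha)=\mathrm{trd}(\alpha)^2-4\,\mathrm{nrd}(\alpha)$. By \cite{MW94} the Rosati form on $\End_K(A)$ has discriminant $H^{O(1)}$. As that form is integral, our lattice has a basis $\alpha_1,\alpha_2$ with $\Delta(\alpha_i)=H^{O(1)}$.

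By the parallelogram law, $\Delta$ takes two different values $\Delta_1,\Delta_2\le H^{C_2}$ on the primitive vectors $\alpha_1$, $\alpha_2$, $\alpha_1\pm\alpha_2$, for some constant $C_2$. Neither value is a square, because $\End_K(A)$ has no zero divisors. The vectors remain primitive over $\overline K$, since $\End_K(A)$ is saturated in $\End_{\overline K}(A)$. Hence $x$ lies on the Humbert surfaces $\mathcal H_{\Delta_1}$ and $\mathcal H_{\Delta_2}$. These are distinct irreducible surfaces defined over $\Q$ \cite[Ch.~IX]{vdG}.

Next we find equations for them. Let $M_n$ be the set of integral symplectic similitudes with multiplier $n$; the set $\Gamma\backslash M_n$ has $n^{O(1)}$ elements. For a form $F$ of weight $w$ and $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ put $(F|\gamma)(\tau)=\det(c\tau+d)^{-w}F(\gamma\tau)$. With $F_1=\psi_4^3$ and $F_2=\chi_{12}$, define the modular form
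\[
G_n=\prod_{\gamma\in\Gamma\backslash M_n}\bigl(F_1\cdot(F_2|\gamma)-F_2\cdot(F_1|\gamma)\bigr).
\]
If $n$ is not a square then $G_n\neq0$. Indeed, the stabiliser of the non-constant function $F_1/F_2$ in $\mathrm{Sp}_4(\mathbb R)$ is a proper closed subgroup containing $\Gamma$. It is discrete, since $\Gamma$ is Zariski dense, and so equals the maximal discrete subgroup $\Gamma$. It therefore does not contain $\gamma/\sqrt n$.

A point of $\mathcal H_n$ has a symmetric endomorphism with square $n$. Its period matrix is then fixed by an element of $M_n$, and the corresponding factor of $G_n$ vanishes there. So $G_n$ vanishes on $\mathcal H_n$.

The form $G_n$ can be computed as an element of $R$ in time $n^{O(1)}$. To see this, write $T(n)F=\sum_\gamma F|\gamma$. The $i$-th power sum of the factors of $G_n$ is
\[
\sum_{l=0}^i(-1)^{i-l}\binom il F_1^{\,l}F_2^{\,i-l}\;T(n)\bigl(F_2^{\,l}F_1^{\,i-l}\bigr).
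\]
A form of weight $w$ is determined by its Fourier coefficients of trace $O(w)$. Using block triangular coset representatives, these coefficients of $T(n)F$ are explicit combinations of coefficients of $F$ of trace polynomial in $n$ and $w$. The coefficients of the four generators are given by the formulas for Maass lifts. Linear algebra thus expresses each power sum in the generators in polynomial time, and Newton's identities give $G_n$.

Factor the forms $G_n$ for all non-square $n\le H^{C_2}$. By the above, $x$ is a common zero of two distinct irreducible factors. We treat each pair of distinct factors in turn. Raise them to the 30th power to get coprime forms $g_1,g_2$ whose weights $w_1,w_2$ are multiples of 60. Write $\varphi_i=s_i/s_0$, where the $s_i$ are fixed forms of a common weight $w_0$ divisible by 60 and $s_0$ has no zero on $U$.

On non-negative multiples of 60 the function $\dim R_w$ is a cubic polynomial. Since $g_1,g_2$ is a regular sequence, for $ew_0\ge w_1+w_2$ the dimension of $(R/(g_1,g_2))_{ew_0}$ is a second difference of this polynomial, and is $O(w_1w_2e)$. There are more than $e^2/2$ monomials of degree $e$ in $s_0,s_i,s_j$. So for some $e\ll w_1w_2$ there is a linear relation among them modulo $(g_1,g_2)$, which we find by linear algebra. It gives a non-zero polynomial $F_{ij}$ of degree at most $e$ such that $F_{ij}(\varphi_i,\varphi_j)$ vanishes at all common zeros of $g_1$ and $g_2$ in $U$. Scaling the $F_{ij}$ to be primitive gives the curve attached to this pair.
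\end{proof}

\section{Quadratic Hecke fields}\label{hilbert}

In this section we are in setting (c), so $k=2$. We want to apply Lemma \ref{aux} directly to the sets $\varphi(\Sigma_v)$. The standard bound $L(1,\chi)\ll\log p$ just fails to make them small enough, and we show that a better bound holds for almost all $p$.

For a CM quadratic extension $M/E$, let $\chi_M$ be its quadratic character and $D_M$ the norm of its relative discriminant. Say that $M$ \emph{occurs at $p$} if $M=E(\pi)$ for an algebraic integer $\pi$ with $\pi\bar\pi=p$. In that case $D_M\le16p^2$. We may assume that the discriminant of $E$ divides $n_0$.

\begin{lem}\label{class}
For $p\nmid n_0$ and any $Q$,
\[
|\Sigma_p(Q)|\ll p(\log\log p)^2\max_{M\text{ occurs at }p}L(1,\chi_M).
\]
\end{lem}

\begin{proof}
Let $\pi$ be the Frobenius endomorphism of a triple over $\F_p$ with polynomial $Q$. By Lemma \ref{pol}(1), $a=\pi+p/\pi$ lies in $\OO_E$, and $Q$ leaves at most two possibilities for $a$. Fix one. Since $\sqrt p\notin E$, the element $a^2-4p$ is totally negative, and $M=E(\pi)$ is a CM field occurring at $p$. By Lemma \ref{pol}(3) it suffices to count pairs $(A,\iota)$.

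Abelian varieties over $\F_p$ with no real Frobenius eigenvalue embed fully faithfully, by a contravariant functor, in the category of lattices with an endomorphism, and the lattice has rank twice the dimension \cite[Theorem 1]{CS}. So we count right $\OO$-lattices of $\Z$-rank $2g$ with a commuting action of $\OO_E[\pi]$. We group them by the largest order $\mathcal R\supset\OO_E[\pi]$ of $M$ which acts.

If $\D=E$, they are the invertible $\mathcal R$-ideals, and there are $|\mathrm{Pic}\,\mathcal R|$ classes. Otherwise they correspond to right ideal classes of $\OO$ together with a conjugacy class of optimal embeddings of $\mathcal R$ in the left order. By Eichler's formula \cite[Theorem 30.4.7]{Voi} their number is $|\mathrm{Pic}\,\mathcal R|$ times local factors, which are at most 2 at the primes ramified in $\D$ and are 1 elsewhere.

An order of conductor $\mathfrak c$ has class number at most $h_M\Nm\mathfrak c\prod_{\mathfrak l\mid\mathfrak c}(1+1/\Nm\mathfrak l)$. If $\mathfrak f$ is the conductor of $\OO_E[\pi]$, the sum over $\mathfrak c\mid\mathfrak f$ is $O(h_M\Nm\mathfrak f\,(\log\log p)^2)$ by Mertens' theorem. The class number formula gives $h_M\ll\sqrt{D_M}\,L(1,\chi_M)$. Finally $D_M\Nm\mathfrak f^2=\Nm(a^2-4p)\le16p^2$.
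\end{proof}

\begin{lem}\label{occurs}
A given field $M$ occurs at $O(PD_M^{-1/5}(\log P)^3)$ primes $p\le2P$.
\end{lem}

\begin{proof}
Write $E=\Q(\sqrt d)$ with $d$ squarefree. The set $\OO_M^-=\{y\in\OO_M:\bar y=-y\}$ is an $\OO_E$-module of rank 1, and $2\OO_M\subset\OO_E+\OO_M^-$. As $E$ is fixed, there is $y_0\in\OO_M^-$ with $b\,\OO_M^-\subset\OO_Ey_0$ for a fixed positive integer $b$. Then $\OO_E[y_0]$ has bounded index in $\OO_M$, so $W=\Nm_{E/\Q}(y_0^2)\asymp D_M$. After multiplying by a unit of $E$, all conjugates of $y_0$ have size $\asymp D_M^{1/4}$.

Suppose that $\pi\bar\pi=p\le2P$ and $M=E(\pi)$. We can write
\[
4b\pi=(u_1+u_2\sqrt d)+(t_1+t_2\sqrt d)\,y_0
\]
with integers $u_i\ll\sqrt P$ and $t_i\ll T:=\sqrt PD_M^{-1/4}$. Here $T\gg1$, since $t\neq0$. Put $2y_0^2=e_1+e_2\sqrt d$, so that $e_1^2-de_2^2=4W$. The rationality of $\pi\bar\pi$ says that
\[
4u_1u_2=q(t):=e_2t_1^2+2e_1t_1t_2+de_2t_2^2 .
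\]
It suffices to count the solutions of this equation. Those with $q(t)=0$ number $O(T\sqrt P)$. Let $\tau$ be the divisor function, and let $J$ be the number of pairs $t,t'$ in our range with $q(t)=q(t')\ne0$. By Cauchy--Schwarz the remaining solutions number
\[
\ll\Bigl(\sum_{n\ll P}\tau(n)^2\Bigr)^{1/2}J^{1/2}\ll\bigl(PJ(\log P)^3\bigr)^{1/2}.
\]

If $e_2=0$, then $J$ counts solutions of $t_1t_2=t_1't_2'\ne0$, so $J\ll T^2(\log P)^3$. If $e_2\ne0$, put $z=e_2t_1+e_1t_2$, so that $e_2q(t)=z^2-4Wt_2^2$. The equation $q(t)=q(t')$ becomes
\[
(z-z')(z+z')=4W(t_2-t_2')(t_2+t_2').
\]
It has $O(T^2)$ solutions with $t_2=\pm t_2'$. For any other $t_2,t_2'$ it has $O(\tau(4W)\tau(|t_2-t_2'|)\tau(|t_2+t_2'|))$ solutions. So in both cases $J\ll\tau(4W)T^2(\log P)^3$. The total is $O(\tau(4W)^{1/2}T\sqrt P(\log P)^3)$, and the divisor bound finishes the proof.
\end{proof}

\begin{lem}\label{short}
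For all but $o(P/\log P)$ primes $p\in(P,2P]$, every set $\Sigma_p(Q)$ has at most $P(\log P)^{3/4}$ elements.
\end{lem}

\begin{proof}
Call $M$ \emph{bad} if $D_M\le64P^2$ and $L(1,\chi_M)>(\log P)^{1/2}$. By Lemma \ref{class} it suffices to bound the number of primes at which a bad field occurs. Since $L(1,\chi_M)\ll\log2D_M$, a bad field has $D_M\ge X_0:=\exp(c_1\sqrt{\log P})$ for some $c_1>0$.

The zero density estimate \cite[Theorem 1.2]{TZ} shows that the $L$-functions of the $\chi_M$ with $D_M\le2X$ have altogether $O(X^{O(1-\sigma)})$ zeros in the region $\mathrm{Re}\,s>\sigma$, $|\mathrm{Im}\,s|\le X$. Fix $\sigma<1$ so that this is $O(X^{1/10})$. If $L(s,\chi_M)$ has no zero in that region, the usual short Euler product (see \cite[Lemma 2.1]{GS} for the argument) gives
\[
\log L(1,\chi_M)=\sum_{\Nm\mathfrak l\le(\log X)^{C_3}}\frac{\chi_M(\mathfrak l)}{\Nm\mathfrak l}+O(1)
\]
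for a constant $C_3$. Then $L(1,\chi_M)\ll\log\log X$. So for large $P$ there are $O(X^{1/10})$ bad fields with $X\le D_M<2X$. Summing Lemma \ref{occurs} over dyadic $X\ge X_0$ gives $O(P(\log P)^3X_0^{-1/10})$ primes, which is $o(P/\log P)$.
\end{proof}

\begin{prop}\label{curvec}
In time $H^{O(1)}$ one can compute a $\delta$-curve, with $\delta=H^{O(1)}$, on which the target lies.
\end{prop}

\begin{proof}
Take $P=C_4H^3$ with $C_4$ a large constant, and $s=\lfloor P(\log P)^{3/4}\rfloor$. Compute $T_v=\varphi(\Sigma_v)$ for $v\in V(P)$, and discard those $v$ with $|T_v|>s$. By Lemma \ref{short} the remaining primes have weight at least $P/(4d_K)$. By Lemmas \ref{height} and \ref{lists}, the point $\varphi(x)$ has height $O(H)$, which is less than $cPs^{-1/2}$, and it reduces into $T_v$ outside a set of weight $O(H)$. Lemma \ref{aux} with $j=2$ gives the polynomial $F_{12}$.
\end{proof}

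\section{Proof of modularity}\label{modularity}

We can now find the moduli point.

\begin{thm}\label{list}
In each of the three settings there is a deterministic algorithm which, given $f$ and an integer $H\ge\max\{2,\log N\}$, computes a subset of $Z(K)$ in time $H^{O(1)}$. If $f$ has an associated variety $A_0$ of the corresponding type with $h(A_0)\le H$, then this subset contains the moduli point of a triple over $K$ whose abelian variety is $K$-isogenous to $A_0$.
\end{thm}

\begin{proof}
In each chart apply Proposition \ref{along}. In setting (a) use the empty family of equations, in setting (b) the curves of Proposition \ref{curveb}, and in setting (c) the curve of Proposition \ref{curvec}. The running times of these procedures do not depend on the existence of the target.
\end{proof}

It remains to choose the right point and the right twist. We use a quantitative form of Faltings' lemma \cite{Fal}, which underlies the Faltings--Serre method of \cite{Sch}.

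\begin{lem}\label{FS}
There is a constant $C_5$ with the following property. Let $A'/K$ have dimension $g$ and good reduction outside $S$. If its Frobenius polynomial is $Q_v$ for all $v\notin S$ with $\Nm v\le(2N)^{C_5}$, then $A'$ is associated to $f$.
\end{lem}

\begin{proof}
Let $r_1$ be the 3-adic representation of $A'$. Let $r_2$ be the sum of $g/[E:\Q]$ copies of each 3-adic representation attached to $f$. Both are unramified outside $S$, and both can be realised over the ring of integers $\mathfrak o$ of one fixed finite extension of $\Q_3$. Let $\mathcal M$ be the $\mathfrak o$-algebra spanned by the image of $r_1\oplus r_2$. It has bounded rank, so the homomorphism $\mathrm{Gal}(\overline K/K)\to(\mathcal M/3\mathcal M)^\times$ cuts out an extension of bounded degree.

Fix a prime $\ell>d_K$, and adjoin to this extension all $\ell$-th roots of the product of the rational primes below $S$. The resulting Galois extension $L/K$ is ramified at every prime of $S$. It has bounded degree and is unramified outside $\ell n_0N$, so its discriminant is $(2N)^{O(1)}$. By \cite[Theorem 1.1]{LMO}, every conjugacy class of $\mathrm{Gal}(L/K)$ contains the Frobenius of an unramified prime of norm $(2N)^{O(1)}$, and such a prime is not in $S$.

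By Nakayama's lemma these Frobenius elements and their conjugates span $\mathcal M$. The linear form $\mathrm{tr}\,r_1-\mathrm{tr}\,r_2$ vanishes on them, so it vanishes identically. Hence $r_1$ and $r_2$ have the same characteristic polynomials.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Fix a setting and a value of $H$, and carry out the following steps.
\begin{enumerate}
\item List the homomorphisms $\rho:\mathrm{Gal}(\overline K/K)\to G$ which are unramified outside $S$. The field $L_\rho$ cut out by $\rho$ has bounded degree and discriminant $(2N)^{O(1)}$. By Minkowski's theorem it is generated by a root of a monic integer polynomial with coefficients of absolute value $(2N)^{O(1)}$. We run through all such polynomials.

\item Compute the list of Theorem \ref{list}, and keep the points which extend to $\OO_{K,S}$-points of $Z$. To test this, embed $Z$ in a projective space and let forms $b_1,\dots,b_t$ of degree $e$ cut out its boundary. A point $(z_0:z_1:\cdots)$ passes if the ideal $(b_1(z),\dots,b_t(z))(z_0,z_1,\dots)^{-e}$ is supported on $S$. No large integer has to be factored.

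\item For each remaining point and each $\rho$, compute the points $y\in Y(L_\rho)$ above it which satisfy (\ref{descent}). These are $S$-integral, since $Y\to Z$ is finite. As $L_\rho/K$ is unramified outside $S$, the variety $A_{y,\rho}$ has good reduction outside $S$.

\item Apply the test of Lemma \ref{FS} to each $A_{y,\rho}$, computing Frobenius polynomials by reducing $y$ and counting points as in Lemma \ref{lists}. If one passes, return it. To get its equations over $K$, find by linear algebra a matrix $B\in\GL_{r+1}(L_\rho)$ with $\rho(\sigma)\sigma(B)=B$ for all $\sigma$, which exists by Hilbert's Theorem 90. The subvariety $B^{-1}\A_y\subset\mathbb P^r$ and its origin are then defined over $K$.
\end{enumerate}
These steps take time $(NH)^{O(1)}$, and any variety returned is associated to $f$. Suppose that $f$ has an associated variety $A_0$ of the given type with $h(A_0)\le H$. The triple of Theorem \ref{list} has good reduction outside $S$, so it appears in step 3 and passes the test in step 4. Thus some variety is returned, and it is $K$-isogenous to $A_0$ by Faltings' isogeny theorem.

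For Theorem \ref{main2}, run these steps in setting (c), starting from $H=\max\{2,\lceil\log N\rceil\}$ and doubling $H$ until a variety is returned.

For Theorem \ref{main1}, the effective Shafarevich theorem \cite{vK} shows that an elliptic curve over $K$ with good reduction outside $S$ has $h\le(2N)^{C_6}$ for a constant $C_6$. So a single run in setting (a) with $H=(2N)^{C_6}$ either returns an associated elliptic curve or proves that there is none. If $f$ has an associated QM surface then there is none, since that surface would be isogenous to the square of the curve. In this case we continue in setting (b), doubling $H$ as before.
\end{proof}

\section{Further remarks}

The proofs use nothing about $f$ except its eigenvalues and its 3-adic Galois representations, and they are valid over any fixed number field $K$. So Theorems \ref{main1} and \ref{main2} also hold for Hilbert newforms of parallel weight 2 and trivial character over a fixed totally real field. This includes the forms over fields of even degree which do not transfer to a Shimura curve.

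The dependence on $h(A)$ is natural, since the output determines the moduli point. Removing it would amount to an effective Shafarevich theorem for these varieties. The exponents that our proof gives are large, and we make no claim about practical running times.

The restriction to Hecke fields of degree at most 2 comes from Lemma \ref{aux}. For a Hecke field of degree $d$, an isogeny class over $\F_p$ typically has about $p^{d/2}$ points, while the primes up to $P$ have total weight about $P$. For $d\ge3$ the approximation factor in (\ref{block}) is then too large for any block size that can be handled in polynomial time. The same obstacle arises for abelian surfaces with trivial endomorphism ring, and we leave these cases open.

\begin{thebibliography}{99}\small
\bibitem{AG} M. Anshel and D. Goldfeld, Zeta functions, one-way functions, and pseudorandom number generators, \emph{Duke Math. J.} 88 (1997).
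\bibitem{BH} T. Berger and G. Harcos, $\ell$-adic representations associated to modular forms over imaginary quadratic fields, \emph{Int. Math. Res. Not.} (2007).
\bibitem{BN} D. Bleichenbacher and P. Q. Nguyen, Noisy polynomial interpolation and noisy Chinese remaindering, \emph{EUROCRYPT} 2000.
\bibitem{BS} A. R. Booker and A. V. Sutherland, $L$-functions from nothing, arXiv:2612.02193.
\bibitem{BM} A. Borel and G. D. Mostow, On semi-simple automorphisms of Lie algebras, \emph{Ann. of Math.} 61 (1955).
\bibitem{CN} A. Caraiani and J. Newton, On the modularity of elliptic curves over imaginary quadratic fields, arXiv:2301.10509.
\bibitem{CS} T. G. Centeleghe and J. Stix, Categories of abelian varieties over finite fields I: abelian varieties over $\F_p$, \emph{Algebra Number Theory} 9 (2015).
\bibitem{CH} H. Cohn and N. Heninger, Ideal forms of Coppersmith's theorem and Guruswami--Sudan list decoding, arXiv:1008.1284.
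\bibitem{CL} J. E. Cremona and M. P. Lingham, Finding all elliptic curves with good reduction outside a given set of primes, \emph{Experiment. Math.} 16 (2007).
\bibitem{Del} P. Deligne, La conjecture de Weil II, \emph{Publ. Math. IH\'ES} 52 (1980).
\bibitem{DK} L. Demb\'el\'e and A. Kumar, Examples of abelian surfaces with everywhere good reduction, \emph{Math. Ann.} 364 (2016).
\bibitem{Fal} G. Faltings, Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern, \emph{Invent. Math.} 73 (1983).
\bibitem{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.
\bibitem{Flo} E. Florit, Non-split Cartan curves and a characterization of fake elliptic curves, arXiv:2608.03934.
\bibitem{Gal} P. X. Gallagher, A larger sieve, \emph{Acta Arith.} 18 (1971).
\bibitem{GN} N. Gama and P. Q. Nguyen, Finding short lattice vectors within Mordell's inequality, \emph{STOC} 2008.
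\bibitem{vdG} G. van der Geer, \emph{Hilbert modular surfaces}, Springer, 1988.
\bibitem{GS} A. Granville and K. Soundararajan, The distribution of values of $L(1,\chi_d)$, \emph{Geom. Funct. Anal.} 13 (2003).
\bibitem{GMS} X. Guitart, M. Masdeu and M. H. \c{S}eng\"un, Uniformization of modular elliptic curves via $p$-adic periods, \emph{J. Algebra} 445 (2016).
\bibitem{GSS} V. Guruswami, A. Sahai and M. Sudan, ``Soft-decision'' decoding of Chinese remainder codes, \emph{FOCS} 2000.
\bibitem{Igu} J. Igusa, On Siegel modular forms of genus two, \emph{Amer. J. Math.} 84 (1962).
\bibitem{vK} R. von K\"anel, An effective proof of the hyperelliptic Shafarevich conjecture, \emph{J. Th\'eor. Nombres Bordeaux} 26 (2014).
\bibitem{Kot} R. E. Kottwitz, Points on some Shimura varieties over finite fields, \emph{J. Amer. Math. Soc.} 5 (1992).
\bibitem{LMO} J. C. Lagarias, H. L. Montgomery and A. M. Odlyzko, A bound for the least prime ideal in the Chebotarev density theorem, \emph{Invent. Math.} 54 (1979).
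\bibitem{Len} A. K. Lenstra, Factoring multivariate polynomials over algebraic number fields, \emph{SIAM J. Comput.} 16 (1987).
\bibitem{MW94} D. Masser and G. W\"ustholz, Endomorphism estimates for abelian varieties, \emph{Math. Z.} 215 (1994).
\bibitem{MW95} D. Masser and G. W\"ustholz, Factorization estimates for abelian varieties, \emph{Publ. Math. IH\'ES} 81 (1995).
\bibitem{MV} D. Micciancio and P. Voulgaris, A deterministic single exponential time algorithm for most lattice problems based on Voronoi cell computations, \emph{SIAM J. Comput.} 42 (2013).
\bibitem{Mok} C. P. Mok, Galois representations attached to automorphic forms on $\GL_2$ over CM fields, \emph{Compos. Math.} 150 (2014).
\bibitem{OAI} OpenAI, Modularity of elliptic curves over imaginary quadratic fields, preprint, 2026, github.com/openai/math.
\bibitem{Sch} C. Schembri, Examples of genuine QM abelian surfaces which are modular, arXiv:1804.07225.
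\bibitem{Sen} M. H. \c{S}eng\"un, Arithmetic aspects of Bianchi groups, arXiv:1204.6697.
\bibitem{dS} J. de Siebenthal, Sur les groupes de Lie compacts non connexes, \emph{Comment. Math. Helv.} 31 (1956).
\bibitem{Tay94} R. Taylor, $\ell$-adic representations associated to modular forms over imaginary quadratic fields II, \emph{Invent. Math.} 116 (1994).
\bibitem{Tay95} R. Taylor, Representations of Galois groups associated to modular forms, \emph{Proc. ICM Z\"urich 1994}, Birkh\"auser, 1995.
\bibitem{TZ} J. Thorner and A. Zaman, An unconditional $\GL_n$ large sieve, \emph{Adv. Math.} 378 (2021).
\bibitem{Voi} J. Voight, \emph{Quaternion algebras}, Springer, 2021.
\bibitem{Wal} M. N. Walsh, The algebraicity of ill-distributed sets, \emph{Geom. Funct. Anal.} 24 (2014).
\end{thebibliography}

\end{document}
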